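\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bO}{\mathbf O}
\newcommand{\bR}{\mathbf R}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Ram}{\operatorname{Ram}}

\title{Beyond Semi-Ladders:\\ The Exchange Boundary for Set Cover and Partial Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Set Cover}, parameterized by the solution size $k$, is fixed-parameter tractable under a sequence of increasingly weak restrictions: biclique-freeness, bounded semi-ladder index, and the absence of large co-matchings and double ladders. Under the second of these, Kundu, Saha, Saurabh, and Upasana showed that a target of \textsc{Weighted Partial Set Cover} reachable with $k$ sets can be reached with $k+1$ sets in FPT time. Bounded VC-dimension is too weak for either guarantee. We determine where this sequence of restrictions ends.

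The answer is a new parameter, the \emph{exchange index}. It is bounded when, in every long list of two-set covers of a common set of elements, the first set of one cover and the second set of a later one again form a cover. It is characterized by four forbidden patterns, and it permits arbitrarily large bicliques, ladders, and co-matchings.

Parameterized by $k$ and the exchange index, we give deterministic FPT algorithms that solve \textsc{Set Cover} exactly, reach the target of \textsc{Weighted Partial Set Cover} with $k+1$ sets, and approximate the minimum uncovered weight within $1+\varepsilon$.

We complement this with a dichotomy. Fix any hereditary class of set systems, and consider instances whose universe splits into $p$ layers from the class. If the class has bounded exchange index, all three guarantees hold in FPT time in $k+p$. Otherwise all three fail unless $\mathrm{FPT}=\mathrm{W[1]}$, and under the Parameterized Inapproximability Hypothesis no FPT approximation of factor below two exists.
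\end{abstract}

\section{Introduction}

In \textsc{Set Cover} we are given a set system $(\cU,\cF)$ and an integer $k$, and we ask for $k$ sets whose union is $\cU$. In \textsc{Weighted Partial Set Cover} the elements have positive rational weights, and the union only has to reach a target weight. In \textsc{Min-UnCoverage} we choose $k$ sets and minimize the weight they leave uncovered. The first problem is W[2]-hard in $k$ and is a special case of the other two. Parameterized algorithms for all three therefore depend on restricting the set system.

\medskip\noindent\textbf{A growing list of sufficient conditions.}
\textsc{Set Cover} is FPT when the incidence graph is biclique-free~\cite{PRS12,TV19}, and more generally when its semi-ladder index is bounded~\cite{FPST19,Gui25}. A \emph{semi-ladder} of order $n$ consists of sets $A_1,\dots,A_n$ and elements $u_1,\dots,u_n$ with $u_s\notin A_s$ and $u_s\in A_r$ for $r>s$. It is a \emph{ladder} if $u_s\notin A_r$ for all $r<s$, and a \emph{co-matching} if $u_s\in A_r$ for all $r<s$. Cheng, Mock, and Rossmanith~\cite{CMR26} showed that it suffices to exclude large co-matchings and double ladders. They also observed that neither exclusion suffices alone.

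The partial problem is W[1]-hard already for vertex covers, so the natural goal is to use one extra set. Jain et al.~\cite{JKP23} achieved this on biclique-free systems. Kundu, Saha, Saurabh, and Upasana~\cite{KSSU26} extended it to weighted systems of bounded semi-ladder index. On that class, Kar, Saha, and Sahu~\cite{KSS26} gave an efficient parameterized approximation scheme (EPAS) for \textsc{Min-UnCoverage}.

At the other end lies bounded VC-dimension. It yields an EPAS for \textsc{Maximum Coverage}~\cite{BKL12}, but \textsc{Set Cover} remains W[1]-hard~\cite{BKMN16}, even to approximate below factor two~\cite{KSSU26}. Kundu et al.\ asked how weak a structural assumption can be while still supporting the additive guarantee.

\medskip\noindent\textbf{What a boundary should mean.}
The semi-ladder index, the condition of~\cite{CMR26}, and the VC-dimension have a common feature. Each stays bounded when the same sets must satisfy a few covering instances at once. We look for the weakest sufficient assumption with this feature.

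By convention, every family $\cF$ contains the empty set. For $Y\subseteq\cU$ write $\cF|_Y=\{S\cap Y:S\in\cF\}$. A \emph{subsystem} arises by deleting nonempty sets and restricting to some $Y\subseteq\cU$. A class is \emph{hereditary} if it is closed under subsystems and isomorphism.

\begin{definition}[Layers]
A set system $(\cU,\cF)$ has \emph{$p$ layers from $\cC$} if $\cU=\cU_1\cup\dots\cup\cU_p$ and $(\cU_j,\cF|_{\cU_j})\in\cC$ for every $j$.
\end{definition}

For instance, asking for $k$ vertices that dominate each of $p$ graphs on a common vertex set gives an instance with $p$ layers.

\medskip\noindent\textbf{Our answer: bounded exchange index.}
The following notion is a triangular version of the fooling sets of communication complexity.

\begin{definition}[Exchange index]
A \emph{fooling sequence} of order $n$ consists of a set $W\subseteq\cU$ and pairs $(A_1,B_1),\dots,(A_n,B_n)$ of members of $\cF$ such that
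\[
W\subseteq A_s\cup B_s\ \text{ for all } s,\qquad W\not\subseteq A_s\cup B_t\ \text{ for all } s<t .
\]
The \emph{exchange index} is the largest order of a fooling sequence.
\end{definition}

By Lemma~\ref{lem:four}, the index is large exactly when one of the following four \emph{obstructions} occurs with large order $n$. All indices range over $[n]$.
\begin{center}
\begin{tabular}{llll}
\toprule
Obstruction & Element & lies in $A_r$ iff & lies in $B_r$ iff\\
\midrule
(D) double ladder & $u_s$ & $r>s$ & $r\le s$\\
(M) co-matching with a matching & $u_s$ & $r\ne s$ & $r=s$\\
(L) co-matching with a ladder & $u_s$ & $r\ne s$ & $r\le s$\\
(G) co-grid & $u_{st}$ & $r\ne s$ & $r\ne t$\\
\bottomrule
\end{tabular}
\end{center}

Each obstruction contains a semi-ladder, and the last three contain co-matchings. Hence all the classes above on which \textsc{Set Cover} is FPT have bounded exchange index.

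Co-matchings themselves are now allowed, and they express conflicts between sets. Given a graph $H$, take its edges as elements and associate with each vertex the set of edges that avoid it. A matching of $H$ gives a co-matching. Yet only two nonempty sets miss any element, which excludes (D), (M), and (L) of order four, and a co-grid corresponds to a biclique of $H$. So such a layer has bounded exchange index whenever $H$ is biclique-free.

\medskip\noindent\textbf{Main results.}
Throughout, $N$ is the bit length of the input and $f$ denotes a computable function.

\begin{theorem}\label{thm:alg}
Given a weighted set system, an integer $k$, and an upper bound $\xi$ on the exchange index, the following can be done deterministically.
\begin{enumerate}
\item[(i)] In time $f(k,\xi)N^{O(1)}$, find $k$ sets covering $\cU$, or report that none exist.
\item[(ii)] Given a target $\tau$, in time $f(k,\xi)N^{O(1)}$, find $k+1$ sets covering weight at least $\tau$, or report correctly that no $k$ sets do.
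\item[(iii)] Given $\varepsilon\in(0,1]$, in time $f(k,\xi,\varepsilon)N^{O(1)}$, find $k$ sets whose uncovered weight is at most $1+\varepsilon$ times the minimum.
\end{enumerate}
\end{theorem}

Applied to closed neighborhoods, this gives the same guarantees for \textsc{Dominating Set} and its partial version. The next theorem shows that the hypothesis cannot be weakened. Its last sentence uses the Parameterized Inapproximability Hypothesis (PIH)~\cite{LRSZ20}, recalled in Section~\ref{sec:hard}.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\cC$ be a hereditary class, and consider set systems with $p$ layers from $\cC$, parameterized by $k+p$.
\begin{enumerate}
\item[(a)] If $\cC$ has bounded exchange index, then all three guarantees of Theorem~\ref{thm:alg} hold in FPT time. The layers need not be given.
\item[(b)] Otherwise, for every fixed $\eta\in(0,1)$, it is W[1]-hard to distinguish instances with a cover of size $k$ from instances with no cover of size $k+k^{1-\eta}$. If $\cC$ is closed under disjoint unions, six layers suffice for this. Under PIH, \textsc{Set Cover} has no $(2-\eta)$-approximation that is FPT in $k+p$.
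\end{enumerate}
\end{theorem}

Call a parameter $\pi$ of set systems \emph{layer-robust} if two conditions hold. It does not increase on subsystems, and it is bounded by a computable function of $p$ and $b$ on systems with $p$ layers that each satisfy $\pi\le b$. The semi-ladder index and the VC-dimension are layer-robust by pigeonhole. The exchange index is layer-robust by Lemma~\ref{lem:basic}.

\begin{corollary}\label{cor:weakest}
Assume $\mathrm{FPT}\ne\mathrm{W[1]}$, and let $\pi$ be layer-robust. If any one part of Theorem~\ref{thm:alg} holds with $\pi$ in place of the exchange index, then the exchange index is bounded by a function of $\pi$.
\end{corollary}

This locates both boundaries compared in~\cite{KSSU26}. For a fixed budget the boundary is the VC-dimension, since a hereditary class of unbounded VC-dimension contains every set system. For a covering target it is the exchange index.

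\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Class & Exact cover & Target, $k+1$ sets & Uncovered weight\\
\midrule
Biclique-free & \cite{PRS12,TV19} & \cite{JKP23} & \cite{KSS26}\\
Bounded semi-ladder index & \cite{FPST19,Gui25} & \cite{KSSU26} & \cite{KSS26}\\
No large co-matching or double ladder & \cite{CMR26} & next row & next row\\
Bounded exchange index & Theorem~\ref{thm:alg} & Theorem~\ref{thm:alg} & Theorem~\ref{thm:alg}\\
\midrule
Layers from any other hereditary class & W[1]-hard & W[1]-hard & W[1]-hard\\
\bottomrule
\end{tabular}
\caption{Parameterized guarantees under successively weaker restrictions.}
\end{table}

The results have two limits. Our function $f$ comes from hypergraph Ramsey numbers and is not elementary, so the earlier algorithms remain far faster on their classes. Also, a single layer can be easy for other reasons: intervals on a line have unbounded exchange index.

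\medskip\noindent\textbf{Technical novelty and comparison with previous work.}
The algorithms of~\cite{FPST19,CMR26} rest on a Helly property: if there is no cover, a few elements already have none. Large co-matchings destroy this property. We replace it with a statement about \emph{double} coverage. If some distribution over $k$-tuples covers each element twice with probability close to one, then a true cover can be assembled from coordinates of different tuples. We combine this with a branching on elements that the solution covers exactly once.

Several ingredients are borrowed. We maintain $k$ candidate families and refine them on net elements, as in~\cite{KSSU26}. The test of whether one more set reaches the target comes from~\cite{JKP23,KSSU26}. Reweighting is used in the manner of~\cite{BG95,AHK12}, and the scheme of~\cite{BKL12} is a subroutine. Our reduction compares accepted assignments as in~\cite{FGL96} and uses row elements as in~\cite{KSSU26}. Hardness from equalities applied through arbitrary maps also appears in~\cite{JLVW25}. No result here uses ETH, refutations of which have been announced (see~\cite{MP26}).

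\medskip\noindent\textbf{Organization.}
Section~\ref{sec:over} outlines the proofs. Section~\ref{sec:lower} derives the obstructions and the lower bounds. Section~\ref{sec:prelim} collects the tools for the algorithm, and Section~\ref{sec:mix} proves the mixing lemmas. Section~\ref{sec:branch} presents the branching algorithm, and Section~\ref{sec:add} deduces the main theorems from it.

\section{Technical Overview}\label{sec:over}

\subsection{Overview of the Lower Bounds}
A fooling sequence is a comparison gadget: $A_a\cup B_b$ covers $W$ when $a=b$, and only when $a\ge b$. Separate layers let one set take part in several comparisons, with a different value in each. This suffices to encode any 2-CSP. Ramsey's theorem puts the gadget in one of four explicit forms, so the reduction needs no description of the class.

\subsection{Overview of the Algorithm}
Consider exact \textsc{Set Cover} first. We maintain $k$ \emph{rows}, where row $i$ holds the candidates for the $i$-th set of the solution. An element that only one row can cover is a condition on that row alone. An element contained in every set of some row is no condition at all. The difficulty lies in the remaining \emph{shared} elements.

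We use reweighting to search for a distribution over tuples that covers every shared element twice with probability close to one. If the search succeeds, we sample several tuples and take each coordinate from a different sample. If all such mixtures failed, the elements they miss would form a long fooling sequence. Double coverage is essential here: the sets of a co-matching cover each element with high probability, although none of them covers all elements.

If the search fails, it returns a few shared elements, one of which the solution covers exactly once. We guess this element $z$ and the row $i$ that covers it. We then keep in row $i$ only the sets containing $z$, and in the other rows only the sets avoiding $z$. Before each round we discard every set that does not extend to an approximate solution. A long run of rounds then produces obstruction (D), or a co-matching that extends to a fooling sequence. So the number of rounds is bounded.

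For the partial problem, suppose that our current $k$ sets fall short of the target by $\Delta$, and that no single set closes the gap. Then the solution differs from ours on weight $O(k\Delta)$, and it suffices to optimize with additive error $\Delta/2$. We make the procedure above tolerate a bounded weight of uncovered elements. Each run then halves the shortfall.

\section{The Exchange Boundary for Set Cover}\label{sec:lower}

\subsection{The four obstructions}

\begin{lemma}\label{lem:four}
A system containing an obstruction of order $n$ has exchange index at least $n$. Conversely, there is a computable function $h$ such that every system of exchange index at least $h(n)$ contains an obstruction of order $n$.
\end{lemma}

\begin{proof}
For (D), (M), and (L), take $W=\{u_1,\dots,u_n\}$. Each $A_s\cup B_s$ contains $W$, and $u_s\notin A_s\cup B_t$ for $s<t$. For (G), take $W=\{u_{st}:s<t\}$.

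Conversely, take a long fooling sequence and choose $u_{st}\in W\setminus(A_s\cup B_t)$ for $s<t$. By Ramsey's theorem for triples, we may pass to $2n$ indices on which the incidences of $u_{st}$ are as follows, for constants $\alpha_l,\beta_l\in\{0,1\}$.
\[
\begin{array}{c|ccccc}
 & r<s & r=s & s<r<t & r=t & r>t\\ \hline
u_{st}\in A_r & \alpha_0 & 0 & \alpha_1 & 1 & \alpha_2\\
u_{st}\in B_r & \beta_0 & 1 & \beta_1 & 0 & \beta_2
\end{array}
\]
Every column contains a $1$, because $W\subseteq A_r\cup B_r$.

Describe a family $(u_s)$ with a single index by two words, which list its incidences with $A_r$ and with $B_r$ for $r<s$, $r=s$, and $r>s$. Then (D), (M), and (L) are $(001,110)$, $(101,010)$, and $(101,110)$. Up to reversing the order, these are all the pairs $(a0a',b1b')$ with $a\vee b=a'\vee b'=1$ and $bb'\ne 11$.

Fixing $t$ to be the last index gives the pair $(\alpha_00\alpha_1,\beta_01\beta_1)$. So we are done unless $\beta_0=\beta_1=1$. Fixing $s$ to be the first index and swapping the names $A$ and $B$ gives $(\beta_10\beta_2,\alpha_11\alpha_2)$. So we may also assume $\alpha_1=\alpha_2=1$.

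If $\beta_2=0$, the elements $u_{s,s+1}$ give $(\alpha_001,110)$. If $\alpha_0=0$, the elements $u_{t-1,t}$ give $(10\beta_2,011)$ after swapping names. Both pairs have the required form. In the remaining case only $A_s$ and $B_t$ miss $u_{st}$, and the elements with $s\le n<t$ form (G).
\end{proof}

Let $\Ram_p(n)$ be the least $m$ such that every $p$-coloring of the edges of $K_m$ has a monochromatic $K_n$.

\begin{lemma}\label{lem:basic}
A system of exchange index at most $\xi$ has VC-dimension at most $\log_2\xi$. A system with $p$ layers, each of exchange index at most $\xi$, has exchange index less than $\Ram_p(\xi+1)$.
\end{lemma}

\begin{proof}
Let $W$ be shattered, and list its subsets $W_1,W_2,\dots$ by nondecreasing size. Choose $A_s$ with trace $W_s$ and $B_s$ with trace $W\setminus W_s$. For $s<t$ we have $W_t\not\subseteq W_s$, so this is a fooling sequence of order $2^{|W|}$.

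For the second claim, color each pair $s<t$ of a fooling sequence by a layer that meets $W\setminus(A_s\cup B_t)$. A monochromatic set of color $j$ is a fooling sequence for $W\cap\cU_j$ in layer $j$.
\end{proof}

\subsection{Hardness under $\mathrm{FPT}\ne\mathrm{W[1]}$ and under PIH}\label{sec:hard}

A 2-CSP has variables with values in $[n]$ and $m$ constraints on distinct pairs of variables. Constraint $e$ has a nonempty set $R_e$ of accepted assignments to its two variables. The \emph{value} is the largest fraction of constraints that one assignment satisfies. PIH asserts that, for some $\eta<1$, no algorithm that is FPT in the number of variables distinguishes value $1$ from value less than $\eta$. By parallel repetition~\cite{Raz98}, the same then holds for every $\eta>0$.

Let $\cC$ be hereditary with unbounded exchange index. By Lemma~\ref{lem:four}, one fixed obstruction belongs to $\cC$ for infinitely many orders, and hence for all orders. So in time polynomial in $n$ we can write down a \emph{gadget}: a member of $\cC$ with universe $W$ and a fooling sequence $(A_a,B_a)_{a\in[n]}$ for $W$.

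\paragraph{Comparison construction.}
A \emph{link} is a triple $(e,e',x)$ in which $e$ and $e'$ are distinct constraints involving the variable $x$. Fix a set of links. The universe has an element $r_e$ for each constraint and a separate copy of $W$ for each link.

For every constraint $e$ and every $\sigma\in R_e$ there is a set $S_{e,\sigma}$. It consists of $r_e$, the set $A_{\sigma(x)}$ in the copy of each link $(e,e',x)$, and the set $B_{\sigma(x)}$ in the copy of each link $(e',e,x)$. Each copy of $W$ and each singleton $\{r_e\}$ is a layer from $\cC$.

\begin{lemma}\label{lem:red}
If the 2-CSP is satisfiable, there is a cover of size $m$. In any cover of size $m+j$, at least $m-j$ constraints $e$ contribute exactly one set $S_{e,\sigma_e}$. If $e$ and $e'$ are two such constraints and $(e,e',x)$ is one of the links, then $\sigma_e(x)\ge\sigma_{e'}(x)$.
\end{lemma}

\begin{proof}
The restrictions of a satisfying assignment cover each $r_e$, and they cover each copy of $W$ by a pair $A_a,B_a$. In any cover, $r_e$ forces a set from constraint $e$, so at most $j$ constraints contribute more than one. Only sets of $e$ and $e'$ meet the copy of $(e,e',x)$. Hence $W\subseteq A_{\sigma_e(x)}\cup B_{\sigma_{e'}(x)}$, which excludes $\sigma_e(x)<\sigma_{e'}(x)$.
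\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}(b)]
View the W[1]-hard problem \textsc{Multicolored Clique}, with $h\ge4$ colors, as a 2-CSP with $m=\binom h2$ constraints. For each variable $x$, arrange its $h-1$ constraints in a directed cycle, and use the arcs as links. In a cover of size $m$, the inequalities around each cycle are equalities. So a cover of size $m$ exists exactly when the 2-CSP is satisfiable. There are $3m$ layers.

Now take $c=\lceil m^{1/\eta}\rceil$ disjoint copies of this instance and put $k=cm$. In the satisfiable case $k$ sets suffice. Otherwise at least $k+c>k+k^{1-\eta}$ sets are needed.

The links form a simple $4$-regular graph on the constraints. By Vizing's theorem they split into five matchings. The copies of $W$ in one matching induce a disjoint union of subsystems of the gadget. The elements $r_e$ induce a disjoint union of one-element systems. So six layers suffice when $\cC$ is closed under disjoint unions.

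For the last claim, start from an arbitrary 2-CSP and use all links. There are at most $m+2m^2$ layers. In a cover of size at most $(2-\eta)m$, at least $\eta m$ constraints contribute exactly one set. Links run in both directions, so their assignments agree on common variables, and the value is at least $\eta$. An FPT $(2-\eta)$-approximation would therefore contradict PIH.
\end{proof}

\section{Notations and Preliminaries}\label{sec:prelim}

A \emph{tuple} is a sequence $\bS=(S_1,\dots,S_k)$ of members of $\cF$, with repetitions allowed. Put $\cov(\bS)=\bigcup_iS_i$. The tuple covers an element \emph{twice} if the element lies in at least two of its coordinates. A \emph{box} is a product $\cF_1\times\dots\times\cF_k$ of nonempty subfamilies of $\cF$, called its \emph{rows}. A \emph{mixture} of a list of tuples is a tuple whose $i$-th coordinate, for each $i$, is the $i$-th coordinate of some member of the list. Boxes are closed under mixtures.

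Two tuples \emph{agree on} $Z\subseteq\cU$ if their coordinates have the same traces on $Z$. Agreement on $Z$ splits a box into at most $2^{k|Z|}$ boxes. We write $x_+=\max\{x,0\}$.

\subsection{Normalized instances}
Until the end of Section~\ref{sec:branch} we fix a \emph{normalized instance}. It consists of a system of exchange index at most $\xi$, weights $w$, an integer $k\ge1$, a number $\delta$ such that $1/\delta\ge2$ is an integer, and a partition $\cU=P\cup V$ satisfying
\[
w(S\cap V)\le1\qquad\text{for every }S\in\cF .
\]
The solutions we seek cover almost all of $P$ and a bounded weight in $V$. The \emph{gain} of a tuple is $g(\bS)=w(V\cap\cov(\bS))\le k$.

A quantity is \emph{bounded} if it is at most a computable function of $k$, $\xi$, $\delta$, and any accuracy parameter named in the statement. \emph{FPT time} means a bounded factor times $N^{O(1)}$. By Lemma~\ref{lem:basic}, the VC-dimension is bounded.

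\subsection{Tools for bounded VC-dimension}

\begin{proposition}[Deterministic nets~\cite{Mat95,BCM99}]\label{prop:net}
Given a probability distribution $\nu$ on $Y\subseteq\cU$ and $\eta>0$, one can compute in FPT time a set $Z\subseteq Y$ of bounded size that meets every Boolean combination of $2k$ members of $\cF$ whose $\nu$-measure is at least $\eta$.
\end{proposition}

We call $Z$ an \emph{$\eta$-net} for $\nu$. The cited algorithms need to list the traces of the ranges on small subsets. In VC-dimension $d$, our ranges have at most $2^{2^{2k}}(m+1)^{2kd}$ traces on $m$ elements, and these can be listed from the traces of $\cF$.

Say that $Z$ \emph{pins} $X\subseteq\cU$ if
\[
w\bigl((X\cap\cov(\bS))\setminus\cov(\bT)\bigr)\le\delta
\qquad\text{whenever $\bS$ and $\bT$ agree on $Z$.}
\]
If $w(X)\le b$, then a $(\delta/b)$-net for the normalized weight on $X$ pins $X$. Its size is bounded in terms of $k,\xi,\delta$, and $b$.

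\begin{proposition}[\cite{BKL12}; see~\cite{KSSU26} for the rounding of weights]\label{prop:bkl}
Weighted \textsc{Maximum Coverage} with budget $k$ in VC-dimension $d$ has a deterministic $(1-\varepsilon)$-approximation running in time $f(k,d,\varepsilon)N^{O(1)}$.
\end{proposition}

\begin{lemma}\label{lem:gain}
In FPT time one can find, in a given box, a tuple whose gain is within $\delta$ of the maximum over the box.
\end{lemma}

\begin{proof}
Add to $V$ new elements $r_1,\dots,r_k$ of weight $k+1$, and use the sets $(S\cap V)\cup\{r_i\}$ for $S\in\cF_i$. The VC-dimension grows by at most one. The optimum for budget $k$ lies between $k(k+1)$ and $k(k+2)$. A solution that misses some $r_i$ has weight at most $k(k+1)-1$. So Proposition~\ref{prop:bkl} with accuracy $\delta/(k(k+2))$ selects one set from each row and loses at most $\delta$.
\end{proof}

\section{Exchange Index and Mixing}\label{sec:mix}

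\subsection{Unweighted mixing}
For tuples $\bS^1,\bS^2,\dots$ and indices $\bar t=(t_1<\dots<t_k)$, let $\bS[\bar t]$ be the mixture $(S_1^{t_1},\dots,S_k^{t_k})$.

\begin{lemma}\label{lem:mix}
There is a computable $n_0=n_0(k,\xi)$ with the following property. For any tuples $\bS^1,\dots,\bS^{n_0}$ there is a $\bar t$ such that $\bS[\bar t]$ covers every element that is covered twice by all $\bS^s$ with $s\notin\bar t$.
\end{lemma}

\begin{proof}
Suppose not. For each $\bar t$, choose an element $u(\bar t)$ that is missed by $\bS[\bar t]$ and covered twice by all $\bS^s$ with $s\notin\bar t$. Put $n=\xi+1$.

Apply Ramsey's theorem to the $k$-subsets and the $(k+1)$-subsets of the indices. For $n_0$ large enough, we may pass to $k(2n+1)$ indices on which the set $\{i:u(\bar t)\in S_i^s\}$ depends only on the position of $s$ relative to $\bar t$. Call this set $E_l$ when $s=t_l$. Call it $C_l$ when $t_l<s<t_{l+1}$, where $0\le l\le k$, $t_0=-\infty$, and $t_{k+1}=\infty$. By the choice of $u(\bar t)$,
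\[
|C_l|\ge2\quad(0\le l\le k),\qquad l\notin E_l\quad(1\le l\le k).
\]
Split the indices into $k$ consecutive blocks, each with positions $1,\dots,2n+1$. From now on $t_l$ lies in block $l$, and entries of $\bar t$ that we do not specify are arbitrary. Call $l\in[k]$ \emph{quiet} if $C_{l-1}=C_l\subseteq E_l$.

Suppose that $l$ is not quiet. We claim that there are sets $X_1,\dots,X_n$ and positions $p_1,\dots,p_n$ in block $l$ such that
\begin{equation}\label{eq:semi}
t_l\text{ is at position }p_a\quad\Longrightarrow\quad u(\bar t)\notin X_a\ \text{ and }\ u(\bar t)\in X_c\text{ for all }c<a.
\end{equation}
Indeed, some $i\in C_{l-1}\cup C_l$ lies outside $C_{l-1}\cap E_l\cap C_l$. Assume $i\in C_{l-1}$. Let $X_c$ be the $i$-th coordinate of the tuple at position $2c$. If $i\notin E_l$, take $p_a=2a$. Otherwise $i\notin C_l$, and we take $p_a=2a-1$. The case $i\in C_l$ is the same with positions counted from the right.

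\emph{Case 1: two indices $l\ne l'$ are not quiet.}
Let $X_c,p_a$ and $X'_c,p'_a$ satisfy~\eqref{eq:semi} for $l$ and $l'$, respectively. Put $A_c=X_{n+1-c}$ and $B_c=X'_c$. For $a<b$, let $u_{ab}=u(\bar t)$ with $t_l$ at position $p_{n+1-a}$ and $t_{l'}$ at position $p'_b$. Then $u_{ab}\notin A_a\cup B_b$. Moreover, $u_{ab}\in A_c$ for $c>a$ and $u_{ab}\in B_c$ for $c<b$. Every $c$ satisfies one of these two inequalities. So we have a fooling sequence of order $n$ for $\{u_{ab}:a<b\}$, a contradiction.

\emph{Case 2: all indices other than some $l$ are quiet.}
For $i<l$ we have $C_{l-1}=C_i\subseteq E_i$, so $i\notin C_{l-1}$. Likewise $j\notin C_l$ for $j>l$. Both sets have at least two members, so we can pick $j\in C_{l-1}$ with $j>l$ and $i\in C_l$ with $i<l$. Then $j\notin C_l$ and $i\notin C_{l-1}$.

Let $A_c$ and $B_c$ be coordinates $i$ and $j$ of the tuple at position $2c$ of block $l$. Let $u_a=u(\bar t)$ with $t_l$ at position $2a+1$. Then $u_a\in A_c$ exactly when $c>a$, and $u_a\in B_c$ exactly when $c\le a$. This is obstruction (D) of order $n$, again a contradiction.
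\end{proof}

\subsection{Weighted mixing}
We now allow a bounded weight of elements to be poorly covered, and we also preserve the gain.

\begin{lemma}\label{lem:soft}
There is a computable $\varepsilon_0=\varepsilon_0(k,\xi,\delta)>0$ with the following property. Let $Y\subseteq P$, and let $\cL$ be a nonempty list of tuples, each of gain at least $\gamma$. For $u\in Y$, let $q(u)$ be the fraction of $\cL$ that does not cover $u$ twice. Suppose that
\[
\sum_{u\in Y}w(u)\,(q(u)-\varepsilon_0)_+\le\beta\le1 .
\]
Then some mixture $\bT$ of $\cL$ satisfies $g(\bT)-w(Y\setminus\cov(\bT))\ge\gamma-\beta-7\delta$.
\end{lemma}

\begin{proof}
For a tuple $\bS$, let $D(\bS)$ consist of the elements of $Y$ that it does not cover twice and the elements of $V$ that it covers. Draw $\bS$ uniformly from $\cL$, and put $q(u)=\Pr[u\in D(\bS)]$ for all $u\in Y\cup V$. The \emph{mass} of $u$ is $w(u)q(u)$.

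\emph{Constants.}
Given $H\subseteq Y\cup V$, choose a net that pins $H$. The \emph{$H$-type} of a tuple records its traces on this net and the $k$ integers $\lfloor (k/\delta)\,w((S_i\cap V)\setminus H)\rfloor$. The tuples of one type form a box. Let $K(b)\ge1$ be a computable bound on the number of types when $w(H)\le b$. Put
\[
\rho=\frac{\delta}{2kn_0^{k+1}},\qquad
\Lambda=\Bigl\lceil\frac{k(k+2)}{\rho\delta}\Bigr\rceil,\qquad
\theta_0=1,\qquad
\theta_{l+1}=\frac{\theta_l\,\rho\,\delta}{2K_l},
\]
where $K_l=K((k+2)/\theta_l)$. Finally, put $\varepsilon_0=\delta\theta_\Lambda/2$.

\emph{Choosing a scale.}
If $q(u)>\theta_\Lambda$, then $q(u)\le(1+\delta)(q(u)-\varepsilon_0)$. So the elements of $Y$ with $q(u)>\theta_\Lambda$ have total mass at most $\beta+\delta\le2$. The mass of $V$ is the expected gain, which is at most $k$. Hence, for some $l<\Lambda$, the set
\[
I=\{u\in Y\cup V:\theta_{l+1}<q(u)\le\theta_l\}
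\]
has mass at most $(k+2)/\Lambda\le\rho\delta/k$. The set $H=\{u\in Y\cup V:q(u)>\theta_l\}$ has weight at most $(k+2)/\theta_l$, so there are at most $K_l$ different $H$-types.

\emph{Choosing a type.}
The nonnegative variable
\[
\phi(\bS)=w(D(\bS)\cap H\cap Y)+(k/\rho)\,w(D(\bS)\cap I)
\]
has expectation at most $\beta+2\delta$. The types of probability at least $\delta/(2K_l)$ have total probability at least $1-\delta/2$. So one of them, say $\Omega$, satisfies
\[
\mathbb E[\phi\mid\Omega]\le(1+\delta)(\beta+2\delta)\le\beta+4\delta .
\]
Put $q'(u)=\Pr[u\in D(\bS)\mid\Omega]$. Split $(Y\cup V)\setminus H$ into
\[
J=\{u:q'(u)>\rho\}\qquad\text{and}\qquad G=\{u:q'(u)\le\rho\}.
\]
If $q(u)\le\theta_{l+1}$, then $q'(u)\le2K_l\theta_{l+1}/\delta\le\rho$. Hence $J\subseteq I$, and $\rho\,w(J)\le\mathbb E[w(D(\bS)\cap I)\mid\Omega]$. Let $\bR$ be a member of $\cL$ of type $\Omega$ that minimizes $w(D(\bR)\cap H\cap Y)$. Then
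\begin{equation}\label{eq:R}
w\bigl((H\cap Y)\setminus\cov(\bR)\bigr)+k\,w(J)\le\beta+4\delta .
\end{equation}

\emph{Choosing a mixture.}
Draw $\bS^1,\dots,\bS^{n_0}$ independently from $\cL$ conditioned on $\Omega$. Whenever $\bS[\bar t]$ misses an element of $G\cap Y$, let $u(\bar t)$ be the first such element in a fixed order. It is determined by the tuples with indices in $\bar t$. So for $s\notin\bar t$, the probability that $u(\bar t)$ exists and is not covered twice by $\bS^s$ is at most $\rho$. With probability at least $1-n_0^{k+1}\rho\ge3/4$, this happens for no pair $(\bar t,s)$. In that event, Lemma~\ref{lem:mix} gives a mixture $\bT=\bS[\bar t]$ that covers $G\cap Y$.

Next, consider the total overlap
\[
\sum_{s<s'}w\bigl(G\cap V\cap\cov(\bS^s)\cap\cov(\bS^{s'})\bigr).
\]
Its expectation is $\binom{n_0}2\sum_{u\in G\cap V}w(u)q'(u)^2\le\binom{n_0}2\rho k\le\delta/4$. So it is at most $\delta$ with probability at least $3/4$. Fix an outcome in which both events occur. Note that $\bT$ has type $\Omega$.

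\emph{Comparing $\bT$ with $\bR$.}
On $H$, the tuple $\bT$ covers at most $\delta$ less weight than $\bR$, by pinning. In $Y\setminus H$ it misses weight at most $w(J\cap Y)$. In $V\setminus H$ we use that its coordinates come from distinct samples. There it covers weight at least
\begin{align*}
\sum_i w(T_i\cap G\cap V)-\delta
&\ge\sum_i w((T_i\cap V)\setminus H)-k\,w(J\cap V)-\delta\\
&\ge w((\cov(\bR)\cap V)\setminus H)-k\,w(J\cap V)-2\delta ,
\end{align*}
where the last step holds because $\bT$ and $\bR$ have the same type. Adding the three estimates gives
\[
g(\bT)-w(Y\setminus\cov(\bT))\ge g(\bR)-w\bigl((H\cap Y)\setminus\cov(\bR)\bigr)-k\,w(J)-3\delta .
\]
By~\eqref{eq:R}, this is at least $\gamma-\beta-7\delta$.
\end{proof}

\section{A Branching Algorithm with Additive Error}\label{sec:branch}

\subsection{The reweighting test}

\begin{lemma}\label{lem:test}
Suppose we are given a box, a set $Y\subseteq P$, a demand $c\in\{1,2\}$, rationals $\beta,\gamma\ge0$, and an accuracy $\varepsilon\in(0,1)$. In FPT time one can compute one of the following.
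\begin{enumerate}
\item[(A)] A nonempty list $\cL$ of $O(\varepsilon^{-2}\log N)$ tuples from the box, each of gain at least $\gamma-\delta$, such that
\[
\sum_{u\in Y}w(u)(q(u)-\varepsilon)_+\le\beta .
\]
Here $q(u)$ is the fraction of $\cL$ that contains $u$ in fewer than $c$ coordinates.
\item[(B)] A set $Z\subseteq Y$ of bounded size with the following property. For every $\bO$ in the box with $g(\bO)\ge\gamma$ and $w(Y\setminus\cov(\bO))\le\beta$, some $z\in Z$ lies in at least one but fewer than $c$ coordinates of $\bO$.
\end{enumerate}
\end{lemma}

For $c=1$, outcome (B) says that no such $\bO$ exists.

\begin{proof}
If $Y=\emptyset$, apply Lemma~\ref{lem:gain}. Return its tuple if the gain is at least $\gamma-\delta$, and return $Z=\emptyset$ otherwise.

Now let $Y\ne\emptyset$. Let $M(\bS)$ be the set of elements of $Y$ lying in fewer than $c$ coordinates of $\bS$. Put $\eta=\varepsilon/4$ and $R=\lceil\eta^{-2}\log_2(2|Y|)\rceil$. Give every element of $Y$ a multiplier $1$, and run $R$ iterations of the following steps.
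\begin{enumerate}
\item Let $\nu$ be the distribution proportional to the multipliers. By fractional knapsack, find $y\in[0,1]^Y$ that maximizes $\langle\nu,y\rangle$ subject to $\langle w,y\rangle\le\beta$.
\item Compute an $\eta$-net $Z$ for $\nu$, and split the box by agreement on $Z$. Apply Lemma~\ref{lem:gain} in each part, and keep the resulting tuples of gain at least $\gamma-\delta$.
\item If no kept tuple $\bS$ has $\nu(M(\bS))\le\langle\nu,y\rangle+2\eta$, return $Z$. Otherwise append such a tuple to $\cL$, and multiply the multiplier of each $u$ by $1+\eta\,m(u)$, where $m(u)=\mathbf 1[u\in M(\bS)]-y(u)$.
\end{enumerate}

Suppose that $Z$ is returned, and let $\bO$ be as in (B). The tuple $\bS$ found in the part of $\bO$ was kept. The set $M(\bS)\setminus M(\bO)$ avoids $Z$, so its measure is less than $\eta$. The indicator of $Y\setminus\cov(\bO)$ is feasible in step~1. Therefore
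\[
\nu(M(\bO))>\langle\nu,y\rangle+\eta\ge\nu(Y\setminus\cov(\bO))+\eta .
\]
So $M(\bO)\cap\cov(\bO)$ has measure more than $\eta$ and meets $Z$, as required.

Suppose instead that all $R$ iterations finish. Each one increases the sum of the multipliers by a factor of at most $1+2\eta^2$. Let $\bar y$ be the average of the vectors $y$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the final multiplier of $u$ gives
\[
\eta R\,(q(u)-\bar y(u))-\eta^2R\le\ln|Y|+2\eta^2R .
\]
Hence $q(u)-\varepsilon\le\bar y(u)$ for all $u\in Y$. As $\bar y\ge0$ and $\langle w,\bar y\rangle\le\beta$, we obtain (A).
\end{proof}

\subsection{Description of the algorithm}

\begin{theorem}\label{thm:core}
Given a normalized instance, one can compute in FPT time a tuple $\bT$ such that
\[
w(\cov(\bT))\ge w(\cov(\bO))-12\delta
\]
for every tuple $\bO$ with $w(P\setminus\cov(\bO))\le1$.
\end{theorem}

Fix such a tuple $\bO$, and put $L=k\cdot\Ram_k(2\xi+2)$. The algorithm maintains a box $\cF_1\times\dots\times\cF_k$, initially $\cF^k$, and a set $X\subseteq P$, initially empty. To \emph{guess} means to branch over all possibilities. A branch is abandoned if a row becomes empty or if $L$ rounds have been completed. Round $t$ has four steps.

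\begin{enumerate}
\item \textbf{Prune.} For each $i$ and each $A\in\cF_i$, apply Lemma~\ref{lem:test} to the box with row $i$ replaced by $\{A\}$. Use $Y=P$, $c=1$, $\beta=1$, $\gamma=0$, and $\varepsilon=1/(2L)$. On outcome (A), record the list $\cL_{i,A}$ and the set $H_{i,A}=\{u\in P:q(u)\ge1/L\}$. After all tests, delete from each row the sets whose test had outcome (B).

\item \textbf{Classify.} An element of $P\setminus X$ is \emph{sure} if it lies in every set of some row. It is \emph{shared} if it is not sure and at least two rows have a set containing it. Let $Y$ be the set of shared elements. Partition the remaining elements of $P\setminus X$ into $P_1,\dots,P_k$ so that no set in a row other than $i$ meets $P_i$.

\item \textbf{Try to mix.} Compute a net that pins $X$, and guess the following:
\begin{itemize}
\item the traces of $\bO$ on this net;
\item for each $i$, the value $\beta_i$ of $w(P_i\setminus O_i)$, rounded up to a multiple of $\delta/k$;
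\item the value $\beta$ of $w(Y\setminus\cov(\bO))$, rounded up to a multiple of $\delta$;
\item the value $\gamma$ of $g(\bO)$, rounded down to a multiple of $\delta$.
\end{itemize}
For this step only, restrict row $i$ to the sets $S$ that have the guessed trace and satisfy $w(P_i\setminus S)\le\beta_i$. Apply Lemma~\ref{lem:test} to the restricted box with $Y$, $c=2$, $\beta$, $\gamma$, and accuracy $\varepsilon_0$. On outcome (A), report all mixtures of the list and end the branch.

\item \textbf{Branch.} On outcome (B), guess $z_t\in Z$ and $i_t\in[k]$ such that $O_{i_t}$ is the only coordinate of $\bO$ containing $z_t$. Since $z_t$ is not sure, we can pick $A_t\in\cF_{i_t}$ with $z_t\notin A_t$. Add $H_{i_t,A_t}$ to $X$. Delete from row $i_t$ the sets avoiding $z_t$, and from all other rows the sets containing $z_t$.
\end{enumerate}

The algorithm returns the reported tuple that covers the most weight, or an arbitrary tuple if none was reported.

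\subsection{Algorithm Analysis}
Call the branch in which all guesses about $\bO$ are right the \emph{correct branch}. On it, $\bO$ stays in the box. Indeed, the test of $O_i$ in step~1 cannot have outcome (B), and steps~3 and~4 keep $\bO$ by construction. The element required in step~4 exists by Lemma~\ref{lem:test}.

\begin{lemma}\label{lem:depth}
The correct branch ends in step~3 of one of the first $L$ rounds.
\end{lemma}

\begin{proof}
Suppose that it executes step~4 in all $L$ rounds. We attach two more objects to each round $s$.

First, $z_s$ is shared in round $s$. So at that time some row other than $i_s$ has a set $B_s$ containing $z_s$.

Second, each later $z_t$ is chosen outside $X$, which by then contains the set $H_{i_s,A_s}$ of round $s$. So less than a $1/L$ fraction of the corresponding list misses $z_t$. Hence some tuple $\bT^s$ in that list covers all $z_t$ with $t>s$. Its coordinate $i_s$ is $A_s$, and it belongs to the box at the start of round $s$.

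Keep only $\Ram_k(2\xi+2)$ rounds that have the same value $i_s=i$. For kept rounds $s<t$, the deletions in round $s$ give
\begin{equation}\label{eq:past}
z_s\in A_t,\qquad z_s\notin B_t,\qquad z_s\notin T^t_j\ \text{ for all }j\ne i .
\end{equation}
Color the pair $s<t$ by $i$ if $z_t\in A_s$. Otherwise color it by some $j\ne i$ with $z_t\in T_j^s$. Pass to a monochromatic set of $2\xi+2$ rounds, and renumber them in order.

Suppose that the color is $i$. Then $A_s$ contains every $z_t$ with $t\ne s$, and $B_s$ contains $z_s$. For $s<t$, the element $z_s$ lies in neither $A_s$ nor $B_t$, by~\eqref{eq:past}. This is a fooling sequence of order $2\xi+2$.

Suppose that the color is $j\ne i$. Let $W=\{z_t:t\text{ odd}\}$, and consider the pairs $(A_{2a},T_j^{2a})$ for $a\in[\xi+1]$. The first set contains the $z_t$ with $t<2a$, and the second contains those with $t>2a$. So each pair covers $W$. For $a<b$, the color gives $z_{2a+1}\notin A_{2a}$, and~\eqref{eq:past} gives $z_{2a+1}\notin T_j^{2b}$. This is a fooling sequence of order $\xi+1$.

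Both cases contradict the bound on the exchange index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Consider the last round of the correct branch. There $\beta\le1$, because $1/\delta$ is an integer. Lemma~\ref{lem:soft}, applied with $\gamma-\delta$ in place of $\gamma$, shows that some reported mixture $\bT$ satisfies
\[
g(\bT)-w(Y\setminus\cov(\bT))\ge\gamma-\beta-8\delta\ge g(\bO)-w(Y\setminus\cov(\bO))-10\delta .
\]
So on $Y\cup V$, the tuple $\bT$ covers at most $10\delta$ less weight than $\bO$.

The tuple $\bT$ lies in the restricted box. It therefore covers all sure elements, and it loses at most $\delta$ on $X$ by pinning. No coordinate of $\bO$ other than $O_i$ meets $P_i$, so $\bT$ loses at most $\delta/k$ on each $P_i$. The total loss is at most $12\delta$.

\emph{Running time.}
Outcome (A) in step~1 gives $w(H_{i,A})\le2L$. So $w(X)\le2L^2$ on every branch, and the net in step~3 has bounded size. The guessed numbers lie in $[0,k]$, and $Z$ has bounded size. The search tree thus has bounded degree and depth. Each node makes polynomially many calls to Lemma~\ref{lem:test}. A list has $(O(\varepsilon_0^{-2}\log N))^k$ mixtures, which is at most a bounded factor times $N$.
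\end{proof}

\section{Exact Covering and Additive Approximation}\label{sec:add}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Clear denominators, so that the weights and the target are integers.

\emph{Parts (iii) and (i).}
Put $P=\cU$, $V=\emptyset$, and $\delta=1/\lceil24/\varepsilon\rceil$. For each $\lambda\in\{1,2,4,\dots\}$ up to $2w(\cU)$, apply Theorem~\ref{thm:core} with weights $w/\lambda$. Return the best tuple found.

Let $\mu$ be the minimum uncovered weight. Any run with $\lambda\ge\mu$ leaves weight at most $\mu+\varepsilon\lambda/2$ uncovered. If $\mu>0$, some $\lambda$ lies in $[\mu,2\mu)$, which gives ratio $1+\varepsilon$. If $\mu=0$, the run with $\lambda=1$ leaves weight at most $1/2$ uncovered, and so it covers $\cU$. This proves (iii), and (i) is the case $\mu=0$.

\emph{Part (ii).}
Maintain a tuple $\bS$, initially consisting of empty sets, and let $\Delta=\tau-w(\cov(\bS))$. If some $F\in\cF$ has $w(F\setminus\cov(\bS))\ge\Delta$, return $\bS$ together with $F$. This includes the case $\Delta\le0$.

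Otherwise put $P=\cov(\bS)$ and $V=\cU\setminus P$. Every set has weight less than $\Delta$ in $V$. If a tuple $\bO$ reaches the target, then
\[
w(P\setminus\cov(\bO))=w(P)-w(\cov(\bO))+w(V\cap\cov(\bO))\le-\Delta+k\Delta .
\]
So the weights $w/(k\Delta)$ give a normalized instance in which $\bO$ satisfies the condition of Theorem~\ref{thm:core}. With $\delta=1/(24k)$, that theorem returns a tuple $\bT$ with $w(\cov(\bT))\ge\tau-\Delta/2$.

If the returned tuple violates this bound, we correctly report that no $k$ sets reach the target. Otherwise we replace $\bS$ by $\bT$ and repeat. The integer $\Delta$ at least halves each time, so there are polynomially many repetitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}(a) and Corollary~\ref{cor:weakest}]
If $\cC$ has exchange index at most $\xi$, apply Theorem~\ref{thm:alg} with the bound $\Ram_p(\xi+1)$ from Lemma~\ref{lem:basic}.

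For the corollary, suppose that for some $b$ the hereditary class $\{\pi\le b\}$ has unbounded exchange index. On systems with $p$ layers from this class, $\pi$ is bounded by a computable function of $p$. Any of the three guarantees would then distinguish the two cases of Theorem~\ref{thm:dich}(b) in FPT time, which implies $\mathrm{FPT}=\mathrm{W[1]}$.
\end{proof}

\section{Conclusion}

Among restrictions that survive layering, a single condition governs exact \textsc{Set Cover}, the additive guarantee for \textsc{Weighted Partial Set Cover}, and the approximation of the uncovered weight. That condition is bounded exchange index, or equivalently the exclusion of four explicit patterns. Under PIH, the best approximation ratio for \textsc{Set Cover} jumps from one to at least two across this boundary.

Two questions remain open.
\begin{enumerate}
\item For fixed exchange index, can the dependence on $k$ be reduced to $2^{k^{O(1)}}$?
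\item Does the factor-two bound of Theorem~\ref{thm:dich} follow from $\mathrm{FPT}\ne\mathrm{W[1]}$ alone? For classes containing all co-grids it does, by the clique reduction of~\cite{KSSU26}.
\end{enumerate}

\end{document}
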